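# Densest packings and the linear amplitude law for spheres under cyclic shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the volume fraction of rigid spheres depends on the amplitude $\theta$ of a cyclic shear. For small $\theta$ we determine exactly the densest of all packings, ordered or not, that follow the shear without collisions. It is a stack of triangular layers, with volume fraction $(\pi/\sqrt{18})(1-\theta/\sqrt6+\dots)$. For a given jammed structure we derive a linear relation between a change of amplitude and the jump of volume fraction, as observed by Nicolas, Duru and Pouliquen. Its relative slope, averaged over orientations, is $2/\pi$ for every isostatic packing and every close-packed crystal. When small non-affine motions are allowed, a linear loss of density persists, with sharp coefficient $1/3$. These theorems concern idealized packings. They give the form of the measured law, but not the measured value of its slope.

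**PACS.** 45.70.Cc Granular compaction – 61.50.-f Crystalline state

## 1 Introduction

Shear has two opposite effects on a granular material. It lets the grains find denser arrangements, and, as Reynolds pointed out [1], it requires free volume.

Nicolas, Duru and Pouliquen [2] separated these effects in a box of beads whose walls oscillate between the angles $\pm\theta$. At constant amplitude, identical beads slowly crystallize. A change of amplitude produces a rapid jump of the volume fraction $\phi$, which in aged packings is proportional to the change and independent of the state reached. They summarized this by the empirical law
$$\phi=\phi_{slow}-\alpha\theta . \tag{1}$$
Later experiments and simulations resolved the motion of the grains [3] and the nucleation of the crystals [4–6].

Much of the theory of cyclic shear is built on packings whose particles follow the imposed deformation without colliding. These are the absorbing states of random organization [7] and the point-reversible states found in simulations [8,9]. Ackerson [10] computed the strain that certain assumed structures can accommodate, among them sliding triangular layers. Such calculations do not show that nothing denser exists. To our knowledge, a sharp upper bound on $\phi$ was known only at $\theta=0$, where it is the Kepler bound of Hales and Ferguson [11–13], and no derivation of Eq. (1) was available.

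Our aim is to obtain the amplitude dependence from the impenetrability of the grains. Section 2 sets out the geometry. Section 3 finds the densest collision-free packing at small amplitude. Section 4 derives the jump law and its independence of structure. Section 5 removes the assumption of affine motion. The comparison with experiment is made in Section 6, and Section 7 concludes.

## 2 Geometrical setup

The spheres have unit diameter, and a packing is identified with its set of centres. The $y$ axis is vertical, the shear is $A_s(x,y,z)=(x+sy,y,z)$, and $\gamma=\tan\theta$. Outside Section 4, the letters $c$ and $C$ denote positive absolute constants.

A packing $X$ is *collision-free* if $A_sX$ is a packing for all $|s|\le\gamma$. For $\mathbf r=(x,y,z)$ put
$$H(\mathbf r)=\max_{|s|\le\gamma}(-2sxy-s^2y^2)=x^2-(|x|-\gamma|y|)_+^2,\qquad t(\mathbf r)=|\mathbf r|^2-1-H(\mathbf r). \tag{2}$$
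Then $t(\mathbf r)=\min_{|s|\le\gamma}|A_s\mathbf r|^2-1$, so $X$ is collision-free exactly when every pair has *slack* $t\ge0$. For $|\mathbf r|\le2$, the function $H$ is $C\gamma$-Lipschitz and $H=2\gamma|xy|+O(\gamma^2)$.

The constraint has finite range. Repeating a large cube of any packing, with a margin, therefore reduces density bounds to periodic packings. For $N$ spheres in a period of volume $V$, taken large, we have $\phi=\phi_{cp}Nv_0/V$, where $\phi_{cp}=\pi/\sqrt{18}$ and $v_0=1/\sqrt2$.

A *perfect patch* is part of a face-to-face tiling by regular tetrahedra and octahedra of unit edge, with the fcc or hcp arrangement at each vertex. The tiles have volumes $v_P=v_0/6$ and $2v_0/3$. Eight tetrahedra and six octahedra meet at a vertex, and together they contain the ball of radius $\sqrt{2/3}$ around it. Every point of a tile is within $1/\sqrt2$ of one of its vertices.

A *cell* $P$ is a slightly deformed tile with vertices at centres. Its edge vectors are $\mathbf r_e$, and $q_e=|\mathbf r_e|^2-1$. Both solids are infinitesimally rigid, so the $q_e$ are smooth local coordinates for the shape. By symmetry and scaling,
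$$E(P):=\operatorname{vol}P-v_P=\frac{3v_P}{2m_P}\sum_e q_e+O(|q|^2), \tag{3}$$
where $m_P=6$ or $12$ is the number of edges. In a packing $q_e\ge0$. Hence $E(P)\ge0$, and $P$ is within $CE(P)$ of a regular tile. Volume estimates of this kind were used for the stability of close packings in [14].

**The Hales–Ferguson theorem.** We use the following construction from [12, Secs. 1–3], rescaled to unit diameter. Given a saturated packing, space is divided into a system of simplices and one "V-cell" per centre.

- The system contains all tetrahedra with edges at most $1.255$. It also contains some *quarters*, which have five such edges and one of length between $1.255$ and $\sqrt2$. A nearly regular octahedron is cut into four quarters of the system if it has a diagonal at most $\sqrt2$, and contains none otherwise.
- Outside the system, V-cells are Voronoi cells. They are modified only beyond a face that separates a simplex from its circumcentre and is not shared with another simplex of the system.
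- A simplex $Q$ gives each vertex $v$ the share $[b(Q,v)-\sigma(Q,v)/4]/\delta_{oct}$, and these shares add up to $\operatorname{vol}Q$. Here $b(Q,v)$ is the volume of the sector of the sphere at $v$ cut out by $Q$, and $\delta_{oct}$ is the density of the regular octahedron.
- In nearly regular tetrahedra and octahedra, the score $\sigma(Q,v)$ is one of finitely many fixed averages of the numbers $4[b(Q,v')-\delta_{oct}\nu(Q,v')]$ over vertices $v'$ of $Q$. The function $\nu(Q,v')$ is the analytically continued volume of the part of $Q$ nearest to $v'$.

Let $w(v)$ be the volume of the V-cell of $v$ plus its shares, so that $\sum_vw(v)=V$. The computer-assisted theorem of [11] (Theorems 1.6 and 1.7 of the arXiv version) states that $w$ is a continuous function on a compact space of local configurations, that $w\ge v_0$, and that equality requires twelve contacts in the fcc or hcp arrangement.

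We need a version that keeps the full excess volume of the crystalline regions.

**Lemma 1.** *For every small $\varepsilon>0$ there is $\eta>0$ such that every periodic packing has a set of "ordered" centres with the following properties.*

*(a) The centres within distance $10$ of an ordered centre are the vertices of a perfect patch, displaced by at most $\varepsilon$.*

*(b) Let $\mathcal C$ be the set of cells having an ordered vertex. Let $\Omega$ be the volume not covered by $\mathcal C$ plus the number of centres that are not ordered. Then*
$$V-Nv_0\ \ge\ \eta\,\Omega+\sum_{P\in\mathcal C}E(P). \tag{4}$$

*Proof.* Saturate the packing periodically with $N'$ extra spheres, and put $f=w-v_0\ge0$. Then $V-Nv_0=\sum f(v)+N'v_0$. Call a centre *bad* if it is extra or if $f>\eta_0$, where $\eta_0<v_0$. Let $n$ be the number of bad centres and $d(v)$ the distance from $v$ to the nearest one.

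If $\eta_0$ is small enough, $d(v)\ge20$ implies (a) at $v$. Otherwise, compactness would give a limit configuration that is not a perfect patch, although all its centres near $v$ have fcc or hcp contact shells. This is impossible. The triangular faces of a shell give regular tetrahedra. Each square face gives half an octahedron, which is completed by the shell of one of its corners. These solids fill a neighbourhood of every centre.

Consider the cells around such a $v$. Their outer faces, and those of their quarters, have the circumcentre on the inner side, so the V-cells are not modified. Since $1/\sqrt2<\sqrt{2/3}$, the centre nearest to a point of a cell is a vertex of that cell. Each cell $P$ therefore distributes its volume among its own $n_P$ vertices, in amounts $w(P,v)$.

Each possible formula for $w(P,v)$ is Lipschitz in the vertices, and equals $v_P/n_P$ on a regular tile. For a tetrahedron or an uncut octahedron this follows from symmetry. For a quarter of a regular octahedron, $b$ and $\nu$ are the same fraction of their values for the whole octahedron. All scores then vanish, and the shares at $v$ add up to $v_P/6$. With $f(P,v)=w(P,v)-v_P/n_P$, we obtain
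$$f(v)=\sum_{P\ni v}f(P,v),\qquad \sum_{v\in P}f(P,v)=E(P),\qquad |f(P,v)|\le C_1E(P).$$

Set $\chi(v)=0$ if $d(v)<20$, and $\chi(v)=\min(1,e^{\beta(d(v)-R)})$ otherwise. Fix $\beta>0$ with $6C_1(e^{2\beta}-1)\le1$. Since $f\ge0$,
$$V-Nv_0\ge\eta_0n+\sum_P\sum_{v\in P}\chi(v)f(P,v).$$
If all vertices of $P$ have $d\ge20$, then $\chi$ varies over $P$ by a factor at most $e^{2\beta}$, and the inner sum is nonnegative. It equals $E(P)$ if all vertices have $d\ge R$. At most $Cn$ other cells contribute, each at least $-Ce^{\beta(22-R)}$. Choose $R$ so large that their total is at least $-\eta_0n/2$.

Call $v$ ordered if $d(v)\ge R+2$. By saturation, all uncovered points and all other centres lie within distance $R+6$ of a bad centre. Thus $\Omega\le CR^3n$, and (4) follows. ∎

## 3 Cyclic shear of constant amplitude

We first describe the optimal structure, a version of the sliding layers of [10]. For $0\le\delta\le1/2$ put
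$$\rho=\frac{1-\delta+\delta^2}{\sqrt3},\qquad h=\sqrt{1-\rho^2},\qquad \gamma=\frac{\delta}{h}.$$
As $\delta$ grows, $\gamma$ increases from $0$ to $2/\sqrt{13}$. This defines $h(\gamma)$, which starts at $h_0=\sqrt{2/3}$ and satisfies
$$3(1-h^2)=(1-\gamma h+\gamma^2h^2)^2. \tag{5}$$

Stack horizontal triangular layers of unit side at spacing $h$, with rows along $x$. Shift each layer from the previous one by $1/2$ along $x$ and by $\pm(\sqrt3/2-\rho)$ along $z$, with any sequence of signs.

This stack is collision-free. Only adjacent layers need checking. Their closest pairs keep a squared horizontal distance of at least $(1/2-\delta)^2+(\sqrt3/2-\rho)^2$ or $\rho^2$, and both numbers equal $1-h^2$. Its volume fraction is
$$\phi^*(\gamma)=\frac{\pi}{3\sqrt3\,h}=\phi_{cp}\Big(1-\frac{\gamma}{\sqrt6}+\frac{7}{12}\gamma^2+O(\gamma^3)\Big). \tag{6}$$

**Theorem 1.** *There is $\gamma_0>0$ such that, for $0<\gamma\le\gamma_0$, no collision-free packing has volume fraction greater than $\phi^*(\gamma)$. The only periodic packings reaching this value are the stacks above. Moreover, with $\varepsilon$ fixed in Lemma 1, every periodic collision-free packing satisfies $\phi\le\phi^*(\gamma)-c\,\Omega/V$.*

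The last statement says that a nearly optimal packing is crystalline, apart from a fraction proportional to its density deficit. By Lemma 1, the proof reduces to a problem about single cells.

For a tetrahedron $T$, let $F(T)$ be its volume divided by $v_0/6$, and write $t_e=t(\mathbf r_e)$. Fix a small $\varepsilon_0$. Let $\lambda$ be the minimum of $F$ over tetrahedra with $t_e\ge0$ and $q_e\le\varepsilon_0$ on all edges.

**Lemma 2.** *Let $\gamma$ be small. If $|q_e|\le\varepsilon$ and $\gamma\le\varepsilon\le\varepsilon_0$, then, for slacks of either sign,*
$$F(T)\ge\lambda+\tfrac14\sum t_e-C\varepsilon\sum|t_e|. \tag{7}$$

*Proof.* The six tensors $\mathbf r_e\otimes\mathbf r_e$ form a basis of the symmetric matrices. So for small $p\in\mathbb R^6$ there is a positive matrix $M(p)$, smooth in $p$, with $|M\mathbf r_e|^2=|\mathbf r_e|^2-p_e$. The tetrahedron $MT$ has zero slacks if
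$$p_e=t_e+H(\mathbf r_e)-H(M(p)\mathbf r_e).$$
The right side is $C\gamma$-Lipschitz in $p$, so there is a solution $p=t+O(\gamma|t|)$. Then $\lambda\le F(MT)=F(T)-\sum(\tfrac14+O(\varepsilon))p_e$. ∎

We next find the preferred orientations. In *position A*, a regular tetrahedron has a horizontal face with one side along $x$. Up to reflections of the axes, and with $\zeta=1/\sqrt{12}$, its edges are
$$\mathbf n_1=(1,0,0),\quad \mathbf n_\pm=(\tfrac12,0,\pm3\zeta),\quad \mathbf m_\pm=(\pm\tfrac12,h_0,\zeta),\quad \mathbf m_0=(0,h_0,-2\zeta).$$
*Position B* is obtained by exchanging $x$ and $y$. A small rotation $\boldsymbol\omega$ changes the product $xy$ of an edge, to first order, by
$$-\omega_x\,xz+\omega_y\,yz+\omega_z(x^2-y^2). \tag{8}$$

**Lemma 3.** *For regular unit tetrahedra, $W=\sum_e|x_ey_e|$ has minimum $\sqrt{2/3}$, reached only in positions A and B. The excess of $W$ is at least $c$ times the distance to these positions.*

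*Proof.* At a minimum some edge has $x=0$ and $y\ne0$. Otherwise, under rotation about the $y$ axis, $W$ would be smooth with $W''=-W<0$. Likewise some edge has $y=0$ and $x\ne0$.

Suppose these two edges are opposite. Take them as the first two axes of an auxiliary frame, in which the other edges are $(\pm\frac12,\pm\frac12,\frac1{\sqrt2})$. One of the orthogonal unit vectors $\hat x,\hat y$ must have zero third component. Up to their exchange, $\hat x=(0,1,0)$ and $\hat y=(\cos\beta,0,\sin\beta)$. Then
$$W=\max(|\cos\beta|,\sqrt2|\sin\beta|)\ge\sqrt{2/3},$$
with equality only in position A.

Suppose they are adjacent. The vertices project on the $(x,y)$ plane to $(0,0)$, $(0,r)$, $(p,0)$ and $(p\xi,r\nu)$, with $p,r>0$. The products $x_ey_e$ of the other four edges are $pr$ times
$$\xi\nu,\qquad -1,\qquad \xi(\nu-1),\qquad \nu(\xi-1).$$
Put $U=3\xi-1$ and $U'=3\nu-1$. The identity $\sum\mathbf r_e\otimes\mathbf r_e=2I$ gives $UU'=4$, $p^2=6/(U^2+8)$ and $r^2=6/(U'^2+8)$. By symmetry assume $k=|U|\ge2$. Then
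$$(pr)^2=\frac{9}{2(k^2+16/k^2+10)}.$$
The four products sum to zero, so $W$ is at least twice the modulus of any partial sum.

For $k<4$, the term $-1$ gives $W^2\ge4(pr)^2>2/3$. For $k\ge4$, use the term $\xi(\nu-1)=(2-2U+U')/9$ if $U<0$, and this term together with $-1$ if $U>0$. In both cases $W\ge\frac29pr\,(2+2k-4/k)$. This gives $W^2\ge2/3$, because
$$(2+2k-4/k)^2-3(k^2+16/k^2+10)=k^2+8k-42-16/k-32/k^2$$
is increasing and vanishes at $k=4$. Equality requires $U=-4$, which is position A. The exchanged cases give B.

Finally, by (8), a small rotation from A increases $W$ by at least
$$|\omega_z|+2\zeta|\omega_x|+h_0|2\zeta\omega_y+h_0\omega_z|-C|\boldsymbol\omega|^2. \tag{9}$$
This is at least $c|\boldsymbol\omega|$. The same holds at B, and compactness gives the last claim. ∎

**Lemma 4.** *For small $\gamma$ and $\varepsilon$, every cell with nonnegative slacks has $\operatorname{vol}P\ge v_P\,h/h_0$. Equality holds only for the cells of the stacks above.*

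*Proof.* Let $T$ attain $\lambda$. By (7) its slacks vanish, so $q_e=H(\mathbf r_e)=O(\gamma)$. For any orthogonal matrix $R$, the copy $RT$ has the same volume and has slacks $\Delta_e=H(\mathbf r_e)-H(R\mathbf r_e)$. Applying (7) to it gives
$$\sum\Delta_e\le C\gamma\sum|\Delta_e|. \tag{10}$$
Thus $W(T)\le\sqrt{2/3}+O(\gamma)$. By Lemma 3, $T$ is within $O(\gamma)$ of A or B. We keep the names $\mathbf n,\mathbf m$ for its edges and call the face formed by the $\mathbf n$'s its base.

*Step 1: position B is excluded.* Suppose $T$ is near B. Then $q_e=\gamma h_0+O(\gamma^2)$ on $\mathbf m_\pm$, and $q_e=O(\gamma^2)$ on the other edges. Let $T_A$ be the congruent copy near A with horizontal base and $\mathbf n_1$ along $x$. In $T_A$, the $x$ component of $\mathbf m_0$ is $O(\gamma^2)$. With $Y=xy(\mathbf m_+)-xy(\mathbf m_-)$ evaluated in $T_A$,
$$\sum_{T_A}H=2\gamma Y-\tfrac43\gamma^2+O(\gamma^3).$$

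We recover $T$ from $T_A$ by a rotation of order $\gamma$ followed by the exchange of $x$ and $y$. Bound $H$ from below in (2) by choosing $s=\mp\gamma$ on $\mathbf m_\pm$, $s=\pm\gamma/3$ on $\mathbf n_\pm$, and $s=0$ on the other two edges. By (8), the combination
$$xy(\mathbf m_+)-xy(\mathbf m_-)-\tfrac13[xy(\mathbf n_+)-xy(\mathbf n_-)]$$
is stationary under rotations at A, so it equals $Y+O(\gamma^2)$. The terms $s^2y^2$ add up to $(\frac12+\frac1{18})\gamma^2+O(\gamma^3)$. Hence
$$\sum_TH\ge2\gamma Y-\tfrac59\gamma^2+O(\gamma^3).$$
So $\sum\Delta_e\ge\frac79\gamma^2+O(\gamma^3)$, while each $\Delta_e$ is $O(\gamma^2)$. This contradicts (10).

*Step 2: the base is horizontal.* Now $T$ is near A. By the implicit function theorem, it is obtained by a rotation $\boldsymbol\omega=O(\gamma)$ from a copy with horizontal base and the same $x$ component of $\mathbf m_0$. The last condition gives $2\zeta\omega_y+h_0\omega_z=O(\gamma|\boldsymbol\omega|)$.

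On $\mathbf m_0$ we have $|\partial H/\partial y|\le2\gamma|x|=O(\gamma^2)$, so $\Delta_e=O(\gamma^2|\boldsymbol\omega|)$. On the other five edges $H=2\gamma|xy|-\gamma^2y^2$, and the computation leading to (9) applies. Therefore
$$\sum\Delta_e\ge2\gamma(|\omega_z|+2\zeta|\omega_x|)-C\gamma^2|\boldsymbol\omega|\ge c\gamma|\boldsymbol\omega|.$$
Since $\sum|\Delta_e|\le C\gamma|\boldsymbol\omega|$, Eq. (10) forces $\boldsymbol\omega=0$.

*Step 3: the height.* Horizontal edges have $H=0$, so the base is equilateral of unit side. Let $k$ be the height of $T$, and put $\delta=\gamma k$ and $a=\frac12-\delta$. In the $(x,z)$ plane, $\mathbf m_\pm$ and $\mathbf m_0$ project to $\mathbf M\pm\mathbf u/2$ and $\mathbf M-\frac{\sqrt3}2\mathbf u^\perp$. Here $\mathbf u=(\cos\psi,\sin\psi)$, $\mathbf u^\perp=(-\sin\psi,\cos\psi)$ and $\psi=O(\gamma)$.

Put $\mathbf b=\mathbf u/2-(\delta,0)$. Its polar angle is $\beta=\psi+O(\gamma\psi)$, and $|\mathbf b|^2=a^2+O(\gamma\psi^2)$. The vanishing of the three upper slacks reads
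$$\mathbf M\cdot\mathbf b=0,\qquad |\mathbf M|^2+|\mathbf b|^2=1-k^2,\qquad \sqrt3\,|\mathbf M|\cos(\beta-\psi)=\tfrac34-|\mathbf b|^2-H(\mathbf m_0).$$
The $x$ component of $\mathbf m_0$ is $x=(2\zeta+O(\gamma))\psi$. By (2), $H(\mathbf m_0)\ge\min(x^2,\delta|x|)\ge c\psi^2$, which dominates the errors $O(\gamma\psi^2)$. Eliminating $|\mathbf M|$ gives
$$3(1-k^2)\le(\tfrac34+a^2)^2-c\psi^2=(1-\gamma k+\gamma^2k^2)^2-c\psi^2 .$$
The function $(1-\gamma k+\gamma^2k^2)^2-3(1-k^2)$ increases near $h_0$ and vanishes at $h$. So $k\ge h$, with equality only if $\psi=0$. The tetrahedra of the stack are admissible, hence $\lambda=h/h_0$ and they are the only minimizers.

*Step 4: octahedra.* Let the diagonals of $P$ be $\mathbf d_i$, with midpoints $\mathbf o_i$. The six vectors $\mathbf a=(\mathbf d_i\pm\mathbf d_j)/2$ are the edges of a tetrahedron $T$. Since $\operatorname{vol}P=|\det(\mathbf d_1,\mathbf d_2,\mathbf d_3)|/6$, we have $F(T)=\operatorname{vol}P/v_P$. The twelve edges of $P$ are $\mathbf a+\boldsymbol\xi$ and $\mathbf a-\boldsymbol\xi$, with $\boldsymbol\xi=\mathbf o_i-\mathbf o_j$. Let $\xi_*=\max|\boldsymbol\xi|=O(\varepsilon)$, and take $\gamma\le\varepsilon$.

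Both edges have nonnegative slack, so $|A_s\mathbf a|^2-1\ge2|A_s\mathbf a\cdot A_s\boldsymbol\xi|-|A_s\boldsymbol\xi|^2$ for every $|s|\le\gamma$. Hence
$$t(\mathbf a)\ge2|\mathbf a\cdot\boldsymbol\xi|-C\varepsilon\xi_*.$$
If all six products $\mathbf a\cdot\boldsymbol\xi$ vanished, the vectors $\mathbf o_1-\mathbf o_2$, $\mathbf o_2-\mathbf o_3$, $\mathbf o_3-\mathbf o_1$ would lie along three independent directions. As their sum is zero, they would vanish. By compactness, $\sum|\mathbf a\cdot\boldsymbol\xi|\ge c\xi_*$.

Eq. (7) now gives $F(T)\ge\lambda+c\xi_*$. Equality with $\lambda$ requires $P$ to be centrally symmetric and $T$ to be a minimizer, which describes the octahedra of the stack. ∎

*Proof of Theorem 1.* Fix $\varepsilon$ as in Lemma 4, and then $\eta$ as in Lemma 1. Choose $\gamma_0$ so that also $1-1/\lambda\le\eta/2$. Lemma 4 gives $E(P)\ge(1-1/\lambda)\operatorname{vol}P$, and the cells cover a volume at least $V-\Omega$. By (4),
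$$V-Nv_0\ge(1-1/\lambda)V+\eta\,\Omega/2,$$
which is the stated bound.

At equality the cells tile space, and each has its vertices on two horizontal planes a distance $h$ apart. Cells sharing a non-horizontal face lie between the same planes. They therefore fill slabs bounded by triangular layers with rows along $x$, and the packing is one of the stacks. ∎

## 4 Response to a change in shear amplitude

We now consider packings that have not reached the optimum. We model the slow compaction as a change of an underlying jammed structure $X$, and the rapid response as an adjustment at fixed $X$. This is a modelling assumption, and the theorem below gives its consequences.

Let $X$ be periodic; the diameters may now be unequal. A contact $c$ joins spheres $i$ and $j$ by the vector $d_c\mathbf n_c$, with $|\mathbf n_c|=1$. A symmetric strain $S$ and periodic displacements $\mathbf u_i$ open it, to first order, by
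$$g_c=\mathbf n_c\cdot(d_cS\mathbf n_c+\mathbf u_j-\mathbf u_i).$$
We assume that $X$ is *strictly jammed* [15]: the only solutions of $g_c\ge0$ for all $c$ and $\operatorname{tr}S\le0$ are translations. It is *isostatic* if it has exactly $3N+3$ contacts. A *force network* is a set of normal forces $f_c\ge0$, balanced on each sphere, with $\sum f_cd_c\,\mathbf n_c\otimes\mathbf n_c=I$.

Let $\phi_X(\gamma)$ be the largest volume fraction of a collision-free packing with $(S,\mathbf u)$ in a small fixed neighbourhood of zero. Expressing a first-order density change through contact forces is an idea we take from the theory of nearly spherical particles [16,17].

**Theorem 2.** *As $\gamma\to0$,*
$$\phi_X(\gamma)=\phi_X(0)\,[1-\kappa\gamma+O(\gamma^2)],\qquad \kappa=\max_f\sum_cf_cd_c\,|n_{c,x}n_{c,y}|, \tag{11}$$
*where the maximum is over force networks. The average of $\kappa$ over all orientations of $X$ is at least $2/\pi$. It equals $2/\pi$ for every isostatic packing and for every periodic close packing, whatever its stacking sequence.*

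*Proof.* Remove translations and let $\ell$ be the norm of $(S,\mathbf u)$. Only the contacts of $X$ constrain nearby packings. By (2), they require
$$g_c\ge\gamma d_c|n_{c,x}n_{c,y}|+O((\ell+\gamma)^2). \tag{12}$$
The relative change of volume is $\operatorname{tr}S+O(\ell^2)$. By linear programming duality, $\kappa$ is the minimum of $\operatorname{tr}S$ subject to $g_c\ge d_c|n_{c,x}n_{c,y}|$. Multiply a minimizer by $\gamma$ and add a dilation of order $\gamma^2$. The result is collision-free, with volume change $\kappa\gamma+O(\gamma^2)$.

Conversely, strict jamming and homogeneity give
$$\ell\le C\big[(\operatorname{tr}S)_++\max_c(-g_c)_+\big],$$
with $C$ depending on $X$. A packing at least as dense as the one just built then has $\ell\le C(\gamma+\ell^2)$. In a small neighbourhood this implies $\ell=O(\gamma)$. Every force network satisfies $\sum f_cg_c=\operatorname{tr}S$. Summing (12) with the optimal network gives $\operatorname{tr}S\ge\kappa\gamma-O(\gamma^2)$, which proves (11).

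A force network remains one when $X$ is rotated, and $\sum f_cd_c=3$. The mean of $|n_xn_y|$ on the unit sphere is $2/(3\pi)$. So each network contributes exactly $2/\pi$ on average, and the maximum contributes at least this much.

If the equations $g_c=d_c|n_{c,x}n_{c,y}|$ can all be solved together, every network gives the same value $\operatorname{tr}S$, and the average is exactly $2/\pi$. For an isostatic packing, the map $(S,\mathbf u)\mapsto(g_c)$ is injective modulo translations by strict jamming. It is therefore bijective by counting dimensions.

For a close packing, a common in-plane strain of the layers solves the equations for the three in-layer directions. A translation of each layer relative to the previous one then solves those for the three directions joining them. The resulting displacement is linear plus periodic, and its rotational part does not affect $g_c$. ∎

Eq. (11) has the form of Eq. (1), with $\phi_{slow}=\phi_X(0)$. A change of amplitude, in radians, produces at first order
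$$\Delta\phi/\phi=-\kappa\,\Delta\theta. \tag{13}$$
The jump is linear, reversible and independent of the initial angle. For an ensemble without preferred orientation, its relative slope is the same for isostatic disordered packings, including mixtures, and for perfect crystals. In this model a packing can thus pass from one of these classes to the other without changing its rapid response.

## 5 Non-affine motion of the grains

Real grains collide, and the lid of a shear cell moves. We now compare only the two turning points of the cycle, with no assumption on forces or friction.

Let $X^\pm$ be two packings of the same labelled unit spheres. Their periods are the images of one lattice under
$$(x,y,z)\mapsto(x\pm\gamma b_\pm y,\ b_\pm y,\ z),\qquad b_++b_-=2.$$
The walls are thus inclined at $\pm\theta$, and the two heights are arbitrary. Put
$$X_i^0=\tfrac12(X_i^++X_i^-),\qquad \mathbf u_i=\tfrac12(X_i^+-X_i^-),\qquad K=\sup_{i\ne j}\frac{|\mathbf u_i-\mathbf u_j|}{|X_i^0-X_j^0|}.$$
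Let $\bar\phi$ be the volume fraction based on the mean volume $\bar V=(V^++V^-)/2$. Some bound on $K$ is necessary, since a single slip plane shears an arbitrarily thick crystal at vanishing cost.

**Theorem 3.** *For every $\kappa<1/3$ there is $K_0>0$ such that $K\le K_0$ implies*
$$\bar\phi\le\phi_{cp}(1-\kappa\gamma). \tag{14}$$
*The constant $1/3$ is sharp. For small $\gamma$ there is a motion at constant volume, free of overlaps throughout the cycle, with $K=O(\gamma^{2/3})$ and $\phi\ge\phi_{cp}(1-\gamma/3-O(\gamma^{4/3}))$.*

The proof adapts the uniform-stress bound and the shear-band constructions of polycrystal plasticity [18].

*Proof of the bound.* Apply Lemma 1 to both packings and put $\Omega=\Omega^++\Omega^-$. Below, $o(1)$ tends to zero with $\varepsilon$ and $K$.

Distances change by a factor $1+O(K)$. So a sphere ordered in both states has the same neighbours and the same fourteen cells in both. Let $\mathcal C$ be the set of cells having such a vertex, drawn in the mean configuration $X^0$. By Lemma 1(a) they do not overlap.

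The period of $X^0$ has volume $\bar V$. The displacement is periodic up to the linear map $B(x,y,z)=(\gamma y,\frac12(b_+-b_-)y,0)$, whose norm is at most $K$. Extend the periodic part, component by component, to obtain a $CK$-Lipschitz field $\mathbf u$ on all of space. With $\tau=\hat x\otimes\hat y+\hat y\otimes\hat x$,
$$\int\tau:\nabla\mathbf u=\gamma\bar V.$$

The volume not covered by $\mathcal C$ is at most $C\Omega$. Indeed, $\mathbf r\mapsto\mathbf r-\mathbf u(\mathbf r)$ is bi-Lipschitz. If it sends $\mathbf r$ into a cell of $X^-$ whose vertices are all ordered in both states, then $\mathbf r$ is within $0.75$ of one of them in $X^0$, and is covered. The union of $\mathcal C$ also has at most $C\Omega$ boundary faces, since their vertices are not ordered in both states.

Let $G_P$ be the mean gradient over $P$ of a field that agrees with $\mathbf u$ at the vertices and is affine on each face. In the divergence theorem, the interpolation errors cancel on interior faces. Hence
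$$\gamma\bar V\le\sum_{P\in\mathcal C}\operatorname{vol}P\ \tau:G_P+CK\Omega. \tag{15}$$

For an edge $\mathbf r_e$ of $X^0$ with displacement difference $\mathbf u_e$, we have exactly
$$4\,\mathbf r_e\cdot\mathbf u_e=q_e^+-q_e^-,\qquad q_e^\pm\ge0.$$
For a tetrahedron with barycentric gradients $\mathbf g_i$,
$$\tau=-\sum_{i<j}(\mathbf g_i\cdot\tau\mathbf g_j)\,\mathbf r_{ij}\otimes\mathbf r_{ij}.$$
The coefficients have modulus at most $3/2+o(1)$, because $|\mathbf g_i|^2=3/2+o(1)$ and $\|\tau\|=1$. Thus $\tau:G_P\le(\frac38+o(1))\sum(q_e^++q_e^-)$. By (3),
$$\operatorname{vol}P\ \tau:G_P\le(\tfrac32+o(1))\,[E^+(P)+E^-(P)]. \tag{16}$$

For an octahedron we use the notation of Step 4 above. Differentiating the determinant formula for its volume shows that $G_P\mathbf d_i$ is the displacement difference across $\mathbf d_i$. The edges $\mathbf a\pm\boldsymbol\xi$ therefore have displacement differences $G_P\mathbf a\pm\boldsymbol\xi'$, with $|\boldsymbol\xi'|\le CK$. The mean of their two products $\mathbf r_e\cdot\mathbf u_e$ is $\mathbf a\cdot G_P\mathbf a+\boldsymbol\xi\cdot\boldsymbol\xi'$.

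By rigidity, $|\boldsymbol\xi|\le C\sum(q_e^++q_e^-)$. Expanding $\tau$ on the six vectors $\mathbf a$ gives $\tau:G_P\le(\frac3{16}+o(1))\sum(q_e^++q_e^-)$, where the sum is over twelve edges. So (16) holds again.

Choose $\varepsilon$ small, and then $K_0$ small with $CK_0\le\eta$. Eqs. (15), (16) and (4) give $\gamma\bar V\le(3+o(1))(\bar V-Nv_0)$, which is (14).

*Proof of sharpness.* Let $\sin2\vartheta=1/3$, and define in the $(x,y)$ plane
$$\mathbf a_\pm=(\cos\vartheta,\pm\sin\vartheta),\qquad \mathbf b_\pm=(\pm\sin\vartheta,\cos\vartheta).$$
Let $U$ be continuous, with slope $1/f$ on a fraction $f$ of each period $L$ and slope zero elsewhere. Put
$$\mathbf u(\mathbf r)=\frac\gamma2\sum_\pm\mathbf b_\pm U(\mathbf a_\pm\cdot\mathbf r)+\gamma\cos^2\!\vartheta\,(y,-x,0).$$
The mean gradient is $\gamma\,\hat x\otimes\hat y$, and $K=O(\gamma/f)$. The strain is confined to two families of crossing bands. The spheres will move as $\mathbf r+s\mathbf u(\mathbf r)$ for $|s|\le1$.

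Fill each region of constant gradient $G$ with a slightly stretched fcc crystal. Its nearest neighbours never overlap if $q_e\ge2|\mathbf r_e\cdot G\mathbf r_e|$. We achieve this by setting $q_e$ equal to the right side evaluated on the unstretched crystal, plus $C(\gamma/f)^2$. Remove all spheres within distance $1$ of the boundaries of the regions, which we take of length $L$ along $z$. No other pair can then overlap.

Inside a band, $|\mathbf a_\pm\cdot\mathbf b_\pm|=1/3$. We can therefore orient the crystal so that two faces of a tetrahedron are normal to $\mathbf a_\pm$ and $\mathbf b_\pm$. Five edges lie in these faces and are unstrained. The sixth has $|\mathbf r_e\cdot G\mathbf r_e|=\frac{\gamma}{2f}\cdot\frac23$.

By (3), the relative excess volume in a band is $\gamma/(6f)$ at leading order. Each family occupies a fraction $f$, so the total is $\gamma/3$. The crossings, the quadratic terms and the boundaries add $O(f\gamma+\gamma^2/f^2+1/L)$. Take $f=\gamma^{1/3}$ and $L=\gamma^{-2}$. ∎

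## 6 Discussion

All three theorems give a loss of density linear in the amplitude. The reason is that a contact must have room for the compressive half of the cycle, whichever half that is. It needs a gap proportional to $|xy|$, and these absolute values cannot cancel between contacts.

The slopes compare as follows with the measurement of [2]. The last two lines use $\phi\simeq0.67$.

| Situation | $\kappa$ | $\alpha$ per degree |
|---|---|---|
| Densest packing, non-affine motion with small $K$ | $1/3$ | $4.3\times10^{-3}$ |
| Densest collision-free packing | $1/\sqrt6$ | $5.3\times10^{-3}$ |
| Isostatic or close-packed structure, orientation average | $2/\pi$ | $7.4\times10^{-3}$ |
| Experiment | $\simeq0.12$ | $1.45\times10^{-3}$ |

Theorem 2 reproduces the sign of the jump, its linearity and its insensitivity to structure. It overestimates its size by a factor of about five. The experiment differs from the model in that the beads slip and change neighbours [3], and $\phi$ is recorded with vertical walls rather than at the turning points. Friction is also likely to matter, since disordered frictionless packings show no dilatancy in simulations [19].

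At the largest experimental angle, $10.7^\circ$, Eq. (6) with the exact $h$ gives $0.697$, and the largest measured value was $0.693$. This is not a test of Theorem 1, because the beads are not collision-free and the angle may exceed the proved range. Similarly, colloidal crystals at small strain prefer rows perpendicular to the flow [10,20], but their layers follow non-affine paths that Theorem 1 excludes.

The results have three further limits. The constants $\gamma_0$ and $K_0$ come from compactness and are not explicit. The error term in Theorem 2 depends on $X$ and is not shown to be uniform in the system size. Finally, we say nothing about the rate at which $\phi_{slow}$ evolves.

## 7 Conclusion

We have extended the Kepler bound to spheres under cyclic shear of small amplitude. The densest collision-free packing is a crystal of definite orientation, its volume fraction is given exactly by Eqs. (5) and (6), and any nearly optimal packing is mostly crystalline. At fixed structure, the volume fraction responds linearly to the amplitude, with a mean relative slope $2/\pi$ shared by isostatic packings and close-packed crystals. Small non-affine motions lower the optimal slope from $1/\sqrt6$ to $1/3$ and no further. It remains to decide whether the layered packing stays optimal at large amplitude, and to compute the slope when frictional grains slip by finite distances.
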